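\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=3cm,top=3.5cm,bottom=4cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

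\title{Spread Out Measures on Wasserstein Spaces and\\ the Non-Existence of an Exact Hausdorff Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no Hausdorff measure is both positive and $\sigma$-finite on the Wasserstein space $\W_p(X)$ of a complete Riemannian manifold $X$, for any gauge function and any $1\le p<\infty$. This answers a question of Kloeckner [J.~Topol.~Anal.~4(2):203--235, 2012], raised in connection with the search for a uniform measure on Wasserstein space.

For compact $X$ of dimension $d$, we determine the Hausdorff measure for every gauge $h$. The space $\W_p(X)$ is $\HH^h$-null if
\[
  \int_0^1 \Psi\Bigl(r\,\bigl(\ln_+(1/h(r))\bigr)^{1/d}\Bigr)\,\frac{dr}{r}=\infty ,
\]
and otherwise none of its non-empty open subsets has $\sigma$-finite measure. For small $v$, we have $\Psi(v)=v^2$ if $\tau:=(1/p+1/d)^{-1}<2$, and $\Psi(v)=v^\tau(\ln(e/v))^{-\tau/d}$ if $\tau\ge2$. The same test characterizes the small-ball bounds that a probability measure on $\W_p(X)$ can satisfy. We also obtain a corresponding dichotomy for packing measures.

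The lower bound adapts the damped random sums that Matt, Riegler and Voigtlaender used to construct spread out measures on convex sets. The matching upper bound comes from an adaptive encoding of individual probability measures.
\end{abstract}

\section{Introduction, main results, and applications}

The volume of a compact $d$-dimensional Riemannian manifold $X$ is determined by its distance: it is a multiple of the Hausdorff measure with gauge $r\mapsto r^d$. The Wasserstein space $\W_p(X)$ of probability measures on $X$ is again a compact metric space, but it is infinite-dimensional and has no evident volume. In this paper, we decide whether some other gauge provides one.

Kloeckner \cite[Theorem~1.7]{Kl12} proved that the gauge $\exp(-r^{-s})$ gives $\W_2(X)$ infinite measure for $s<d$ and measure zero for $s>d$. In the discussion following that theorem, he observed that a gauge giving positive and finite measure would yield a natural uniform measure on $\W_2(X)$. He considered this unlikely, since Boardman \cite{Bo73} had shown that no Hausdorff measure is positive and $\sigma$-finite on the space of closed subsets of an interval. He asked whether Boardman's result also holds for Wasserstein spaces.

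We prove that it does. The relevant gauges are far from doubling, so that a dilation by a fixed factor could, a priori, turn measure zero into infinite measure. We show that this never happens for $\W_p(X)$, by finding an exact criterion that is insensitive to such factors. It has two halves:
\begin{itemize}
  \item If a certain integral associated with the gauge converges, then a random sum with one independent summand per scale produces a probability measure on $\W_p(X)$ that is more spread out than the gauge requires.
  \item If the integral diverges, then \emph{every} element of $\W_p(X)$ can be described, at infinitely many scales, with fewer bits than the gauge allows.
\end{itemize}

We fix the setting in Section~\ref{sub:setting}, state the criterion in Section~\ref{sub:main}, and draw its consequences in Section~\ref{sub:consequences}.

\subsection{Wasserstein spaces and gauge functions}\label{sub:setting}

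Let $(X,\varrho)$ be a complete separable metric space and let $1\le p<\infty$. We write $\W_p(X)$ for the set of Borel probability measures on $X$ with finite $p$-th moment, equipped with the metric
\[
  W_p(\mu,\nu):=\inf_\pi\Bigl(\int\varrho(x,y)^p\,d\pi(x,y)\Bigr)^{1/p},
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. This space is complete, it is compact if $X$ is, finitely supported measures are dense in it, and $W_p^p$ is jointly convex; see \cite[Chapters~4 and~6]{Vi09}.

A \emph{gauge} is a non-decreasing function $h:[0,\infty)\to[0,\infty)$ with $h(r)>0$ for $r>0$ and $h(0)=\lim_{r\downarrow0}h(r)=0$. We assume no further regularity. The associated Hausdorff measure is
\[
  \HH^h(A):=\lim_{\delta\downarrow0}\,\inf\Bigl\{\sum_{i=1}^\infty h(\diam E_i)\,:\,A\subseteq\bigcup_{i=1}^\infty E_i,\ \diam E_i\le\delta\Bigr\}.
\]
A set is \emph{$\sigma$-finite} for $\HH^h$ if it is a countable union of sets of finite measure.

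Our results need less than a manifold structure.

\begin{definition}\label{def:admissible}
Let $X$ be a compact metric space. The pair $(X,p)$ is \emph{admissible of dimension $d$} if one of the following holds:
\begin{enumerate}[label=(\Alph*)]
  \item $1\le p<\infty$, $d\in\N$, and $X$ is a Lipschitz image of a compact subset of $\R^d$ and has positive $d$-dimensional Hausdorff measure;
  \item $p=1$, $d\in(0,\infty)$, and $X$ is \emph{Ahlfors $d$-regular}, meaning that some Borel probability measure $\lambda$ satisfies $\lambda(B(x,r))\asymp r^d$ for all $x\in X$ and $0<r\le1$.
\end{enumerate}
\end{definition}

Case (A) contains all compact Riemannian $d$-manifolds, with or without boundary, and all compact subsets of $\R^d$ of positive Lebesgue measure.

Define $\tau=\tau(p,d)$ by
\begin{equation}\label{eq:tau}
  \frac1\tau=\frac1p+\frac1d .
\end{equation}
Put $\Psi(0):=0$, put $\Psi(v):=1$ for $v\ge1$, and for $0<v<1$ let
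\[
  \Psi(v):=\begin{cases} v^2, & \text{if }\tau<2,\\[2pt]
  v^\tau\bigl(\ln(e/v)\bigr)^{-\tau/d}, & \text{if }\tau\ge2.\end{cases}
\]
The first case applies whenever $p\le2$ or $d\le2$. For a gauge $h$, we set
\begin{equation}\label{eq:integral}
  H(r):=\ln_+\frac1{h(r)}
  \qquad\text{and}\qquad
  I(h):=I_{p,d}(h):=\int_0^1\Psi\bigl(r\,H(r)^{1/d}\bigr)\,\frac{dr}{r}.
\end{equation}

\subsection{Main result}\label{sub:main}

\begin{theorem}\label{thm:main}
Let $(X,p)$ be admissible of dimension $d$, and let $h$ be a gauge. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
  \item $I(h)<\infty$.
  \item There are a Borel probability measure $\m$ on $\W_p(X)$ and $r_0>0$ such that
  \[
    \m\bigl(B(\mu,r)\bigr)\le h(r)\qquad\text{for all }\mu\in\W_p(X)\text{ and }0<r<r_0 .
  \]
  \item $\HH^h(\W_p(X))>0$.
  \item No non-empty open subset of $\W_p(X)$ is $\sigma$-finite for $\HH^h$.
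\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

Unbounded base spaces are much easier to handle.

\begin{proposition}\label{prop:unbounded}
If $X$ is complete, separable and unbounded, and $1\le p<\infty$, then $\W_p(X)$ is not $\sigma$-finite for any $\HH^h$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:unbounded}.
\end{proof}

A complete Riemannian manifold is either compact or unbounded. The two results therefore answer Kloeckner's question.

\begin{corollary}\label{cor:question}
Let $X$ be a complete Riemannian manifold and let $1\le p<\infty$. There is no gauge $h$ for which $\HH^h$ is positive and $\sigma$-finite on $\W_p(X)$.
\end{corollary}

We do not know whether the same conclusion holds for every infinite compact metric space $X$.

\begin{example}\label{ex:log}
Let $(X,p)$ be admissible of dimension $d$, let $\beta\in\R$, and let $h(r)=\exp\bigl(-r^{-d}(\ln(1/r))^{-\beta}\bigr)$ for small $r$. Substituting $L=\ln(1/r)$ in \eqref{eq:integral} and using $\tau/d<1$, we obtain
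\[
  \HH^h(\W_p(X))=0\quad\Longleftrightarrow\quad\beta\le\min\Bigl\{\frac d2,\,1+\frac dp\Bigr\}.
\]
In particular, the measure vanishes for the critical gauge $\exp(-r^{-d})$.
\end{example}

\subsection{Consequences regarding uniform measures and Lipschitz maps}\label{sub:consequences}

One may look for a uniform measure on $\W_p(X)$ outside the class of Hausdorff measures. The next result restricts every candidate.

\begin{corollary}\label{cor:uniform}
Let $(X,p)$ be admissible of dimension $d$. Let $\m$ be a Borel probability measure on $\W_p(X)$, and write $h_\m(r):=\sup_\mu\m(B(\mu,r))$.
\begin{enumerate}[label=(\roman*)]
  \item \emph{(Typical balls are heavy)} For $\m$-almost every $\mu$,
  \[
    \int_0^1\Psi\bigl(r\,|\ln\m(B(\mu,r))|^{1/d}\bigr)\frac{dr}r<\infty
    \qquad\text{and}\qquad \lim_{r\downarrow0}r^d\ln\m(B(\mu,r))=0 .
  \]
  \item \emph{(No measure is the most spread out)} For every $A\ge1$, some Borel probability measure $\m'$ satisfies $h_{\m'}(Ar)\le h_\m(r)^A$ for all small $r$.
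  \item \emph{(No measure is coarsely uniform)} There is no $A\ge1$ such that, for all small $r$, we have $\m(B(\nu,Ar))\ge\m(B(\mu,r))^A$ for all $\mu,\nu\in\W_p(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

Packing measures are the other standard way to obtain a measure from a metric. Let $\mathcal P_0^h(A)$ be the limit as $\delta\downarrow0$ of $\sup\sum_ih(r_i)$, where the supremum runs over disjoint families of closed balls with centers in $A$ and radii $r_i\le\delta$. Then $\mathcal P^h(A):=\inf\{\sum_j\mathcal P_0^h(A_j):A\subseteq\bigcup_{j\in\N}A_j\}$.

\begin{theorem}\label{thm:packing}
Let $(X,p)$ be admissible of dimension $d$, and let $h$ be a gauge. If $\liminf_{r\downarrow0}r^dH(r)>0$, then $\mathcal P^h(\W_p(X))=0$. Otherwise, $\W_p(X)$ is not $\sigma$-finite for $\mathcal P^h$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:packing}.
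\end{proof}

The critical exponent in the scale $\exp(-r^{-s})$ does not depend on $p$. The integral test does, and this gives an obstruction to Lipschitz maps.

\begin{corollary}
Let $X,X'$ be compact Riemannian manifolds of the same dimension $d\ge3$. Let $1\le p'<p<\infty$ with $p\ge2d/(d-2)$. Then no subset of $\W_{p'}(X')$ can be mapped onto $\W_p(X)$ by a Lipschitz map.
\end{corollary}

\begin{proof}
We have $\tau:=\tau(p,d)\ge2$ and $\tau(p',d)<\tau$. Choose $h$ with $rH(r)^{1/d}=(L\ln L)^{-1/\tau}$ for small $r$, where $L=\ln(1/r)$. Then $I_{p,d}(h)<\infty=I_{p',d}(h)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:Psi}(ii), the space $\W_{p'}(X')$ is null for each of the gauges $r\mapsto h(Ar)$, $A>0$. Hence Lipschitz images of its subsets are $\HH^h$-null, whereas $\W_p(X)$ is not.
\end{proof}

For $p>1$, the test also depends on the geometry of $X$, and not only on its dimension.

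\begin{corollary}
Let $X$ be a compact Ahlfors $d$-regular ultrametric space and let $1\le p<\infty$. Then $\W_p(X)$ is $\HH^h$-null if
\[
  \int_0^1\min\bigl\{1,\,rH(r)^{1/d}\bigr\}^{2p}\,\frac{dr}r=\infty,
\]
and it is not $\sigma$-finite otherwise.
\end{corollary}

\begin{proof}
Since $\varrho$ is an ultrametric, $\varrho^p$ is a metric. The space $(X,\varrho^p)$ is Ahlfors $(d/p)$-regular, and its $1$-Wasserstein distance equals $W_p^p$. Apply case (B) of Theorem~\ref{thm:main} to the gauge $t\mapsto h(t^{1/p})$, and substitute $t=r^p$.
\end{proof}

\subsection{Related work}

\subsubsection{Spread out measures on convex sets}

Our starting point is the construction of Matt, Riegler and Voigtlaender \cite{MRV26}. They draw independent points $Y_k$ from $2^{-k}$-separated subsets of a convex set and form the damped sum $\sum_k Y_k/(Ck^{\alpha})$ with $\alpha>1$. To bound the probability of a small ball, they condition on all summands except one. For the convex set $\W_1(X)$, their estimate \cite[Section~2.1]{MRV26} yields positive measure in Example~\ref{ex:log} when $\beta>d$.

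We keep the damped sum and the conditioning argument. Two changes lead to the exact threshold. First, we use centered summands and truncate their sum, which allows square-summable weights. Second, for $\tau\ge2$ we damp a summand by making it sparse, while keeping its amplitude fixed. The resulting logarithm in $\Psi$ counts the possible supports, as in Sch\"utt's entropy estimates \cite{Sc84}.

\subsubsection{The size of Wasserstein spaces and hyperspaces}

Kloeckner extended his computation of the critical exponent to all $p$, and to all compact spaces whose Hausdorff and upper Minkowski dimensions agree \cite{Kl15}. Covering numbers of Wasserstein spaces are also studied by Berger and Bochi \cite{BB21}. For spaces of closed sets, Boardman's work \cite{Bo73} was continued by Goodey \cite{Go77} and McClure \cite{Mc97}. Bandt and Baraki \cite{BB86} proved a non-existence result for invariant measures on spaces of convex bodies. We are not aware of an earlier answer to Kloeckner's question, even for $X=[0,1]$.

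Reference measures on Wasserstein space have been constructed by other means, notably the entropic measure of von Renesse and Sturm \cite{vRS09}. Corollary~\ref{cor:uniform} applies to them, but it concerns only the masses of balls and says nothing about their other uses.

\subsubsection{Adaptive approximation and encoding}

The upper bound combines several classical devices. Adaptive dyadic partitions go back to Birman and Solomyak \cite{BS67}, and encoding by trees of large coefficients is developed in \cite{CDDD01}. Transport along successive dyadic subdivisions is due to Ajtai, Koml\'os and Tusn\'ady \cite{AKT84}. Step~3 of Lemma~\ref{lem:truncation} adapts a lemma of Temlyakov \cite{Te98} to arbitrary measures. Lemma~\ref{lem:weights}(i) is the familiar concavity argument for square functions of positive martingales. Passing from finite-dimensional approximation to coverings by successive refinement is the principle behind Carl's inequality \cite{Ca81}. Finally, Proposition~\ref{prop:unbounded} follows the argument showing that infinite-dimensional Banach spaces lack the small ball property; see \cite{BK01}.

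\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $\ln_+=\max\{0,\ln\}$, and $\#A$ is the cardinality of $A$. Balls $B(x,r)$ are closed. A set is \emph{$r$-separated} if distinct points of it have distance greater than $r$. The outer measure associated with $\m$ is $\m^*$. Manifolds are connected and have positive dimension. The notation $a\lesssim b$ means $a\le Cb$, where $C$ does not depend on the running scale or index, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection{Structure of the remainder of the paper}

Section~\ref{sec:lower} constructs spread out measures, and Section~\ref{sec:upper} proves the encoding theorem. The two sections are independent of each other, and Section~\ref{sec:proofs} combines them. Appendix~\ref{app:postponed} contains the postponed proofs. Appendix~\ref{app:technical} records the elementary properties of $\Psi$ that are used throughout.

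\section{Existence of spread out measures}\label{sec:lower}

In this section, $(X,p)$ is admissible of dimension $d$, and $\mathcal U\subseteq\W_p(X)$ is non-empty and open. We construct a random element of $\mathcal U$ from a random density on $X$. The density is a truncation of a sum $\sum_ka_kY_k$, where $Y_k$ takes independent values in $\{0,\pm1\}$ on the balls of a packing of $X$.

The sum need not be bounded, but it is small in $L^2$, so the truncation is inactive on most of $X$. The truncation is also monotone. Hence, once all other summands are frozen, they can neither cancel nor hide a substantial change of $Y_k$.

\subsection{Constructing a random measure from packings of the base space}

There are a Borel probability measure $\lambda$ on $X$ and $C_0\ge1$ such that
\begin{equation}\label{eq:frostman}
  \lambda(B(x,r))\le C_0r^d\qquad\text{for all }x\in X,\ r>0,
\end{equation}
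and such that at most $C_0r^{-d}$ balls of radius $r$ cover $X$ when $0<r\le1$. In case (B), both properties follow from regularity. In case (A), the covering bound is inherited from $\R^d$, and \eqref{eq:frostman} is Frostman's lemma for compact metric spaces of positive $d$-dimensional measure \cite[Theorem~8.17]{Ma95}.

Fix a finitely supported $\mu_0\in\mathcal U$. Let $F(t):=\frac12\bigl(1+\max\{-1,\min\{1,t\}\}\bigr)\in[0,1]$. For real-valued $f\in L^2(\lambda)$, define
\[
  \Gamma(f):=s\,F(f)\,\lambda+\Bigl(1-s\int F(f)\,d\lambda\Bigr)\mu_0 .
\]
Since $W_p^p(\Gamma(f),\mu_0)\le s(\diam X)^p$, we can fix $s\in(0,1]$ so that $\Gamma$ takes values in $\mathcal U$. The map $\Gamma:L^2(\lambda)\to\W_p(X)$ is continuous.

\begin{lemma}\label{lem:packings}
There is $c_0>0$ such that, for all small $\ell>0$, some finite $4\ell$-separated set $P(\ell)\subseteq X$ satisfies $\#P(\ell)\ge c_0\ell^{-d}$ and
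\[
  \lambda(B(x,\ell))\ge c_0\ell^d,\qquad B(x,2\ell)\cap\supp\mu_0=\emptyset\qquad\text{for all }x\in P(\ell).
\]
\end{lemma}

\begin{proof}
Cover $X$ by at most $C_0\ell^{-d}$ balls of radius $\ell$. Those of mass less than $\ell^d/(2C_0)$ have total mass at most $1/2$. Among the centers of the others, choose a maximal $4\ell$-separated set. The balls of radius $5\ell$ around its points cover mass at least $1/2$. By \eqref{eq:frostman}, it has at least $(2C_05^d)^{-1}\ell^{-d}$ points. Discard the points within distance $2\ell$ of $\supp\mu_0$; there are at most $\#\supp\mu_0$ of them.
\end{proof}

For $\xi\in\{0,\pm1\}^{P(\ell)}$, write $Y_\xi:=\sum_{x\in P(\ell)}\xi_x\one_{B(x,\ell)}$. Given $z\in L^2(\lambda)$, call $x\in P(\ell)$ \emph{free for $z$} if
\[
  \lambda\bigl(B(x,\ell)\cap\{|z|\le1/2\}\bigr)\ge\tfrac12c_0\ell^d .
\]
If $x$ is not free, then $\int_{B(x,\ell)}z^2\,d\lambda\ge c_0\ell^d/8$. Consequently,
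\begin{equation}\label{eq:free}
  \|z\|_{L^2}^2\le c_0^2/16\quad\Longrightarrow\quad\text{at least }\tfrac12c_0\ell^{-d}\text{ points are free for }z .
\end{equation}

\begin{lemma}\label{lem:separation}
Let $z\in L^2(\lambda)$, $0<a\le1/2$ and $\xi,\xi'\in\{0,\pm1\}^{P(\ell)}$. Let $J$ be the set of points $x$ that are free for $z$ and satisfy $\xi_x\ne\xi_x'$. Then
\[
  W_p\bigl(\Gamma(z+aY_\xi),\Gamma(z+aY_{\xi'})\bigr)\ge c\,a\,\ell\,(\ell^d\,\#J)^{1/p},
\]
where $c>0$ depends only on $s,c_0,C_0,d,p$.
\end{lemma}

\begin{proof}
We may assume $J\ne\emptyset$. Call the two measures $\nu$ and $\nu'$, and let
\[
  \varphi(y):=\sum_{x\in J}\sgn(\xi_x-\xi'_x)\,\bigl(2\ell-\varrho(x,y)\bigr)_+,
  \qquad U:=\bigcup_{x\in J}B(x,2\ell).
\]
As $J$ is $4\ell$-separated, $\varphi$ is $1$-Lipschitz. It vanishes outside $U$, and $\mu_0(U)=0$.

Within $B(x,2\ell)$, the densities of $\nu$ and $\nu'$ differ only on $B(x,\ell)$. On this ball $|\varphi|\ge\ell$, and the product of $\varphi$ with the difference of the densities is non-negative, because $F$ is non-decreasing. Where in addition $|z|\le1/2$, the difference has modulus at least $sa/2$. Thus
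\[
  \int\varphi\,d(\nu-\nu')\ge\tfrac14sc_0\,a\,\ell^{d+1}\,\#J .
\]
On the other hand, for an optimal coupling $\pi$, H\"older's inequality gives
\[
  \int\varphi\,d(\nu-\nu')\le\int_{\{y\in U\text{ or }y'\in U\}}\varrho(y,y')\,d\pi(y,y')
  \le W_p(\nu,\nu')\,\bigl(\nu(U)+\nu'(U)\bigr)^{1-1/p}.
\]
Since $\nu(U)+\nu'(U)\le2\lambda(U)\le2^{d+1}C_0\ell^d\,\#J$, the claim follows.
\end{proof}

In the next theorem, $a_k$ is the amplitude of the $k$-th summand, $q_k$ is the probability that a ball is used, and $\ell_k$ is the radius of the balls.

\begin{theorem}\label{thm:smallball}
There is $c_1>0$ with the following property. Let $a_k\in(0,\frac12]$, $q_k\in(0,\frac1{16}]$ and $\ell_k>0$ be given for all large $k$, and suppose that
\begin{equation}\label{eq:damping}
  \sum_ka_k^2q_k<\infty\qquad\text{and}\qquad\sum_k\ell_k^d/q_k<\infty .
\end{equation}
Then there are $k_0\in\N$ and a Borel probability measure $\m$ on $\W_p(X)$ with $\m(\mathcal U)=1$ such that
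\[
  \m\bigl(B(\mu,\,c_1a_kq_k^{1/p}\ell_k)\bigr)\le2\exp\bigl(-c_1\,q_k\ln(1/q_k)\,\ell_k^{-d}\bigr)
  \qquad\text{for all }\mu\in\W_p(X),\ k\ge k_0 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1 (The damped sum).} By \eqref{eq:damping}, $\ell_k\to0$, so $P(\ell_k)$ is defined for $k\ge k_0$ if $k_0$ is large. Let $\xi_{k,x}$, for $k\ge k_0$ and $x\in P(\ell_k)$, be independent. Each equals $1$ or $-1$ with probability $q_k/2$ apiece, and equals $0$ otherwise. Put
\[
  Y_k:=\sum_{x\in P(\ell_k)}\xi_{k,x}\one_{B(x,\ell_k)},\qquad S:=\sum_{k\ge k_0}a_kY_k,\qquad Z_k:=S-a_kY_k .
\]
The $Y_k$ are independent and centered, with $\EE\|Y_k\|_{L^2}^2\le q_k$. Hence the series converges almost surely in $L^2(\lambda)$, and $\EE\|S\|_{L^2}^2\le\sigma:=\sum_{k\ge k_0}a_k^2q_k$. Moreover, $Z_k$ is independent of $\xi_k:=(\xi_{k,x})_x$.

\medskip
\emph{Step 2 (A good event).} Let $n_k:=c_0q_k\ell_k^{-d}/4$. Let $G_k$ be the event that at least $n_k$ points $x\in P(\ell_k)$ are free for $Z_k$ and satisfy $\xi_{k,x}\ne0$, and let $G:=\bigcap_{k\ge k_0}G_k$.

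We have $\sup_k\|Z_k\|_{L^2}^2\le2\|S\|_{L^2}^2+2\sum_ka_k^2\|Y_k\|_{L^2}^2$. By Markov's inequality, this supremum exceeds $c_0^2/16$ with probability at most $64\sigma/c_0^2$. Now condition on a value of $Z_k$ with $\|Z_k\|_{L^2}^2\le c_0^2/16$. By \eqref{eq:free}, the number of points counted in $G_k$ is binomial with mean at least $2n_k$. By Chebyshev's inequality, it is less than $n_k$ with probability at most $2/n_k$. Therefore,
\[
  \PP(G^c)\le\frac{64\sigma}{c_0^2}+\sum_{k\ge k_0}\frac2{n_k}.
\]
By \eqref{eq:damping}, we can fix $k_0$ so that this is at most $1/2$. Let $\m$ be the law of $\Gamma(S)$ conditioned on $G$.

\medskip
\emph{Step 3 (Conditioning on all summands but one).} By Lemma~\ref{lem:separation}, there is a constant $c_1\in(0,c_0/16]$ such that, with $r:=c_1a_kq_k^{1/p}\ell_k$, the following holds for every $z$: if $\xi$ and $\xi'$ differ at $n_k/2$ or more free points, then $\Gamma(z+a_kY_\xi)$ and $\Gamma(z+a_kY_{\xi'})$ have distance greater than $2r$.

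Fix $\mu$ and $k$, and condition on $Z_k=z$. Let $\Xi$ be the set of vectors $\xi$ that are non-zero at $n_k$ or more free points and satisfy $\Gamma(z+a_kY_\xi)\in B(\mu,r)$. If $\Xi$ is non-empty, fix $\xi'\in\Xi$ and a set $J'$ of $m:=\lceil n_k\rceil$ free points at which $\xi'$ is non-zero. Every $\xi\in\Xi$ differs from $\xi'$ at fewer than $m/2$ free points, so it is non-zero on more than half of $J'$. A union bound over the subsets of $J'$ gives
\[
  \PP(\xi_k\in\Xi)\le2^mq_k^{m/2}\le q_k^{m/4}\le q_k^{n_k/4},
\]
where we used $q_k\le1/16$. The bound is trivial if $\Xi$ is empty. Integrating over $z$, we obtain
\[
  \m(B(\mu,r))\le2\,\PP\bigl(G_k\cap\{\Gamma(S)\in B(\mu,r)\}\bigr)\le2q_k^{n_k/4}.
\]
Since $n_k/4\ge c_1q_k\ell_k^{-d}$, this is the claim.
\end{proof}

\subsection{Matching a prescribed gauge}

\begin{theorem}\label{thm:existence}
If $I(h)<\infty$, then there is a measure $\m$ as in Theorem~\ref{thm:main}(ii) with $\m(\mathcal U)=1$.
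\end{theorem}

\begin{proof}
Let
\[
  u_k:=c_1^{-1-1/d}\Bigl(\frac1k+2^{-k}\bigl(1+H(2^{-k-1})\bigr)^{1/d}\Bigr).
\]
By Lemma~\ref{lem:Psi}(i) and (ii), $\sum_k\Psi(u_k)<\infty$, and in particular $u_k\to0$. Write $\omega(q):=q^{1/\tau}(\ln(1/q))^{1/d}$. For large $k$, we choose $a_k$ and $q_k$ with
\[
  a_k\,\omega(q_k)=u_k
\]
as follows. If $\tau<2$, take $q_k=1/16$, so that $a_k\asymp u_k$. If $\tau\ge2$, take $a_k=1/2$ and use that $\omega$ is continuous and increasing near $0$, with limit $0$. In this case, Lemma~\ref{lem:Psi}(iv) gives $q_k\asymp\Psi(u_k)$. In both cases $a_k^2q_k\asymp\Psi(u_k)$, which is summable.

Put $\ell_k:=2^{-k}/(c_1a_kq_k^{1/p})$. Since $u_k\gtrsim1/k$, both $a_k$ and $q_k$ are bounded below by a fixed negative power of $k$. So the second series in \eqref{eq:damping} converges as well. Using $1+d/p=d/\tau$, we compute
\[
  c_1q_k\ln(1/q_k)\,\ell_k^{-d}=c_1^{d+1}\,2^{kd}\,\bigl(a_k\omega(q_k)\bigr)^d\ge1+H(2^{-k-1}).
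\]
Theorem~\ref{thm:smallball} now gives $\m(B(\mu,2^{-k}))\le h(2^{-k-1})$ for all $\mu$ and all large $k$. For $2^{-k-1}<r\le2^{-k}$, this implies $\m(B(\mu,r))\le h(r)$.
\end{proof}

\section{Encoding individual measures}\label{sec:upper}

This section shows that the construction above cannot be improved. In the following theorem, $K_k(\mu)$ should be read as the length of a description of $\mu$ at accuracy about $2^{-k}$.

\begin{theorem}\label{thm:encoding}
Let $(X,p)$ be admissible of dimension $d$. There are $D>0$ and functions $K_k:\W_p(X)\to[k,\infty)$, $k\in\N$, with the following properties:
\begin{enumerate}[label=(\roman*)]
  \item For all $k\in\N$ and $L\ge0$, the set $\{\mu:K_k(\mu)\le L\}$ can be covered by at most $e^L$ sets of diameter at most $D2^{-k}$.
  \item Every $\mu\in\W_p(X)$ satisfies $\sum_k\Psi\bigl(2^{-k}K_k(\mu)^{1/d}\bigr)<\infty$.
\end{enumerate}
\end{theorem}

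The reason for (ii) is that a measure becomes more concentrated each time it divides its mass unevenly, and concentrated measures are cheaper to describe. Section~\ref{sub:dyadic} turns this into a summable bound over all scales. Section~\ref{sub:trees} uses the bound to approximate $\mu$ by piecewise uniform measures, and Section~\ref{sub:coverings} discretizes these.

\subsection{Dyadic partitions and a square function bound}\label{sub:dyadic}

We work on a model space $\Omega$ with a probability measure $\lambda$. It carries finite Borel partitions $\D_0=\{\Omega\},\D_1,\D_2,\dots$, each refining the previous one, such that for some $\delta\in(0,1)$,
\begin{equation}\label{eq:dyadic}
  \diam Q\lesssim\delta^n\quad\text{and}\quad\lambda(Q)\asymp\delta^{nd}\qquad\text{for all }Q\in\D_n .
\end{equation}
In case (A), we take $\Omega=[0,1)^d$ with Lebesgue measure and the half-open dyadic cubes. In case (B), we take $\Omega=X$ with its regular measure. Here we use that a doubling metric space has nested Borel partitions whose members in generation $n$ contain a ball of radius $c\delta^n$ and lie in a ball of radius $C\delta^n$; see \cite[Theorem~2.1]{KRS12}.

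We call the members of the partitions \emph{cubes}, and regard cubes of different generations as distinct. A cube counts as one of its own ancestors. By \eqref{eq:dyadic}, every child $Q'$ of $Q$ satisfies $\lambda(Q')\asymp\lambda(Q)$, so the number of children is at most a constant $b$. We write $\lambda_Q:=\lambda|_Q/\lambda(Q)$.

Fix a Borel probability measure $\mu$ on $\Omega$. If $\mu(Q)>0$ and $Q'$ is a child of $Q$, define $\alpha_{Q'}$ by
\[
  \frac{\mu(Q')}{\lambda(Q')}=(1+\alpha_{Q'})\,\frac{\mu(Q)}{\lambda(Q)},
\]
and let $w_Q:=\max_{Q'}|\alpha_{Q'}|$. If $\mu(Q)=0$, let $w_Q:=0$. Note that $w_Q\lesssim1$. Finally, put
\[
  M_Q:=\mu(Q)^{\tau/p}\lambda(Q)^{\tau/d}\in[0,1]
  \qquad\text{and}\qquad
  c_Q:=M_Q^{1/\tau}w_Q=\mu(Q)^{1/p}\lambda(Q)^{1/d}w_Q .
\]
The number $M_Q$ does not increase when passing from a cube to a child.

\begin{lemma}\label{lem:weights}
The following hold for all $\eta>0$.
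\begin{enumerate}[label=(\roman*)]
  \item $\sum_QM_Qw_Q^2\lesssim1$, where the sum runs over all generations.
  \item $\#\{Q:M_Q>\eta\}\lesssim1/\eta$.
  \item If $M_Q>0$, then the number of ancestors $R$ of $Q$ with $M_R\le\eta$ is $\lesssim\ln(e+\eta/M_Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\theta:=\tau/p\in(0,1)$, so that $\tau/d=1-\theta$ by \eqref{eq:tau}. On any bounded interval $[-1,C]$, we have $(1+\alpha)^\theta\le1+\theta\alpha-c\alpha^2$ for some $c>0$. If $\mu(Q)>0$, then $\sum_{Q'}\lambda(Q')\alpha_{Q'}=0$, where $Q'$ runs over the children of $Q$. Hence
\[
  \sum_{Q'}M_{Q'}=M_Q\sum_{Q'}\frac{\lambda(Q')}{\lambda(Q)}(1+\alpha_{Q'})^\theta\le M_Q-c'M_Qw_Q^2 .
\]
Summing over $Q\in\D_n$ and telescoping in $n$ gives $c'\sum_QM_Qw_Q^2\le M_\Omega=1$.

(ii) We may assume $\eta<1$. If $Q\in\D_n$ and $M_Q>\eta$, then $\mu(Q)\gtrsim\eta^{p/\tau}\delta^{-np}$. Since $p/\tau=1+p/d$, the number of such $Q\in\D_n$ is
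\[
  \lesssim\min\bigl\{\delta^{-nd},\ \delta^{np}\eta^{-1-p/d}\bigr\}.
\]
We sum the first bound over the $n$ with $\delta^{-nd}\le1/\eta$, and the second over the remaining $n$. Both geometric sums are $\lesssim1/\eta$.

(iii) If $R$ lies $m$ generations above $Q$, then $M_Q\lesssim\delta^{m\tau}M_R$ by \eqref{eq:dyadic}. This bounds $m$ when $M_R\le\eta$.
\end{proof}

\subsection{Approximation by piecewise uniform measures}\label{sub:trees}

A \emph{tree} is a finite set $T$ of cubes that contains all ancestors of its members. Its \emph{leaves} are the cubes outside $T$ whose parent lies in $T$; the only leaf of the empty tree is $\Omega$. The leaves partition $\Omega$, and we set
\[
  \mu_T:=\sum_{Q\text{ leaf of }T}\mu(Q)\,\lambda_Q .
\]
For $t>0$, let $n(t):=\#\{Q:c_Q>t\}$. This is finite by Lemma~\ref{lem:weights}(ii). Let $T(t)$ be the tree formed by all ancestors of the cubes with $c_Q>t$.

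\begin{lemma}\label{lem:truncation}
Let $t_j\downarrow0$ be a positive sequence with $t_{j+1}\asymp t_j$. Then
\[
  W_p\bigl(\mu,\mu_{T(t_j)}\bigr)\lesssim\sum_{i\ge j}t_i\,n(t_{i+1})^{1/p}.
\]
\end{lemma}

\begin{proof}
Write $T:=T(t_j)$ and $\Lambda_i:=\{Q:t_{i+1}<c_Q\le t_i\}$. Every $Q\notin T$ with $w_Q\ne0$ belongs to some $\Lambda_i$ with $i\ge j$, and $\#\Lambda_i\le n(t_{i+1})$.

Let $\nu_m$ be the piecewise uniform measure associated with $\mu$ and the tree $T\cup\D_0\cup\dots\cup\D_{m-1}$. Then $\nu_0=\mu_T$. The measures $\nu_m$ and $\mu$ give the same mass to each cube of $\D_m$, so $W_p(\nu_m,\mu)\to0$. One obtains $\nu_{m+1}$ from $\nu_m$ by the replacement
\begin{equation}\label{eq:split}
  \mu(Q)\lambda_Q\ \longrightarrow\ \sum_{Q'\text{ child of }Q}\mu(Q')\lambda_{Q'}
\end{equation}
for every $Q\in\D_m\setminus T$.

If $p=1$, the replacement \eqref{eq:split} moves mass at most $w_Q\mu(Q)$ over distance at most $\diam Q$, at cost $\lesssim c_Q$. Thus $W_1(\mu,\mu_T)\lesssim\sum_{Q\notin T}c_Q$, which proves the lemma in this case. From now on, we may therefore assume case (A). Let $\ell_Q=\lambda(Q)^{1/d}$ be the side length of $Q$.

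\medskip
\emph{Step 1 (One cube).} We claim that the two measures in \eqref{eq:split} have a coupling that moves every point by at most $2\sqrt d\,w_Q\ell_Q$. If $w_Q\ge1/2$, every coupling does so. Otherwise, rescale so that $Q=[0,1)^d$ and $\mu(Q)=1$. Under the second measure, the conditional density of the $i$-th coordinate, given the preceding ones, equals $1+\alpha$ on $[0,\frac12)$ and $1-\alpha$ on $[\frac12,1)$. Here $|\alpha|\le w_Q$, because $(1+\alpha)/(1-\alpha)$ is a quotient of two numbers in $[1-w_Q,1+w_Q]$. The corresponding distribution function $F_i$ thus satisfies $|F_i(y)-y|\le w_Q/2$. Take $U$ uniform on $Q$ and define $V_i:=F_i^{-1}(U_i)$ successively. Then $(U,V)$ is the required coupling.

\medskip
\emph{Step 2 (Composing the couplings).} Gluing these couplings gives random points $x_0,x_1,\dots$, where $x_m$ has law $\nu_m$. The points $x_m$ and $x_{m+1}$ lie in the same cube $Q\in\D_m$. They coincide if $Q\in T$, and otherwise $|x_{m+1}-x_m|\le2\sqrt d\,w_Q\ell_Q$. All later points remain in $Q$. Therefore,
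\[
  |x_m-x_0|\le2\sqrt d\,\sum_{n<m}\ \sum_{Q\in\D_n\setminus T}w_Q\ell_Q\one_Q(x_m).
\]
As a function of $x_m$, the right-hand side is constant on each cube of $\D_m$. Its $L^p$ norms with respect to $\nu_m$ and $\mu$ are thus equal. Letting $m\to\infty$ and using $w_Q\ell_Q=c_Q\mu(Q)^{-1/p}$, we get
\begin{equation}\label{eq:classes}
  W_p(\mu,\mu_T)\lesssim\sum_{i\ge j}t_i\,\Bigl\|\sum_{Q\in\Lambda_i}\mu(Q)^{-1/p}\one_Q\Bigr\|_{L^p(\mu)} .
\end{equation}

\medskip
\emph{Step 3 (Coefficients of comparable size).} Fix $i$, a point $x$, and $a>0$. The cubes $Q\in\Lambda_i$ with $x\in Q$ and $\frac34a<\mu(Q)\le a$ form a finite chain. Each of them, except the smallest, has a child carrying more than three quarters of its mass. For such a cube, $\frac12\le w_Q\le2^d$, and hence
\[
  \ell_Q=\frac{c_Q}{w_Q\,\mu(Q)^{1/p}}\asymp t_i\,a^{-1/p}.
\]
The length of the chain is therefore bounded independently of $i$, $x$ and $a$. Taking $a=(3/4)^m$ for $m\ge0$ and summing a geometric series, we obtain
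\[
  \sum_{Q\in\Lambda_i}\mu(Q)^{-1/p}\one_Q(x)\lesssim\max_{Q\in\Lambda_i}\mu(Q)^{-1/p}\one_Q(x)
  \le\Bigl(\sum_{Q\in\Lambda_i}\frac{\one_Q(x)}{\mu(Q)}\Bigr)^{1/p}.
\]
The $L^p(\mu)$ norm of the last expression is $(\#\Lambda_i)^{1/p}$. Inserting this into \eqref{eq:classes} completes the proof.
\end{proof}

The two forms of $\Psi$ arise in the next proposition.

\begin{proposition}\label{prop:trees}
For every Borel probability measure $\mu$ on $\Omega$, there are trees $T_k$, $k\in\N$, with
\[
  W_p(\mu,\mu_{T_k})\le2^{-k}\qquad\text{and}\qquad\sum_k\Psi\bigl(2^{-k}(1+\#T_k)^{1/d}\bigr)<\infty .
\]
\end{proposition}

\begin{proof}
Given a summable sequence $\beta_i\ge0$, $i\ge0$, and $\gamma>0$, we use the standard slowly varying majorant $\eps_j:=2^{-\gamma j}+\sum_i2^{-\gamma|i-j|}\beta_i$. It satisfies
\begin{equation}\label{eq:envelope}
  \eps_j\ge\beta_j,\qquad\sum_j\eps_j<\infty,\qquad2^{-\gamma}\le\eps_{j+1}/\eps_j\le2^\gamma .
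\end{equation}
In Steps 1 and 2, we find thresholds $t_j$ and numbers $e_j\to0$ with $e_{j+1}\asymp e_j$ such that, for all large $j$,
\begin{equation}\label{eq:goal}
  W_p\bigl(\mu,\mu_{T(t_j)}\bigr)\le e_j\qquad\text{and}\qquad\Psi\bigl(e_j\,(1+\#T(t_j))^{1/d}\bigr)\lesssim\eps_j .
\end{equation}

\medskip
\emph{Step 1 (The case $\tau<2$).} Let $\kappa:=2/\tau-1>0$ and $\gamma:=\frac12\min\{\kappa,1/d\}$. Put
\[
  \mathcal L_i:=\{Q:2^{-i-1}<M_Q\le2^{-i}\},\qquad\beta_i:=\sum_{Q\in\mathcal L_i}M_Qw_Q^2,\qquad t_j:=\eps_j^{1/2}\,2^{-j/\tau}.
\]
The sequence $(\beta_i)$ is summable by Lemma~\ref{lem:weights}(i), and $(t_j)$ satisfies the assumptions of Lemma~\ref{lem:truncation}. Since $c_Q^2=M_Q^\kappa\cdot M_Qw_Q^2$, we have for $i\ge j$
\[
  \#\{Q\in\mathcal L_i:c_Q>t_j\}\le t_j^{-2}\,2^{-i\kappa}\eps_i\le2^j\,2^{-(\kappa-\gamma)(i-j)} .
\]
A cube $R\in T(t_j)$ with $M_R\le2^{-j}$ is an ancestor of a cube counted here, for some $i\ge j$. Parts (ii) and (iii) of Lemma~\ref{lem:weights}, with $\eta=2^{-j}$, thus give
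\[
  n(t_j)\le\#T(t_j)\lesssim2^j+\sum_{i\ge j}(1+i-j)\,2^j\,2^{-(\kappa-\gamma)(i-j)}\lesssim2^j .
\]
By Lemma~\ref{lem:truncation}, \eqref{eq:tau} and \eqref{eq:envelope},
\[
  W_p\bigl(\mu,\mu_{T(t_j)}\bigr)\lesssim\sum_{i\ge j}\eps_i^{1/2}\,2^{-i/d}\lesssim\eps_j^{1/2}\,2^{-j/d}.
\]
Hence \eqref{eq:goal} holds with $e_j:=C\eps_j^{1/2}2^{-j/d}$ for a suitable constant $C$.

\medskip
\emph{Step 2 (The case $\tau\ge2$).} Let $t_j:=2^{-j}$, $\beta_j:=2^{-j\tau}n(2^{-j})$ and $\gamma:=\tau/(2d)$. Since $w_Q\lesssim1$ and $\tau\ge2$,
\[
  \sum_j\beta_j\lesssim\sum_Qc_Q^\tau=\sum_QM_Qw_Q^\tau\lesssim\sum_QM_Qw_Q^2\lesssim1 .
\]
We have $n(t_j)\le\eps_j2^{j\tau}$. As $1-\tau/p=\tau/d$, Lemma~\ref{lem:truncation} yields
\[
  W_p\bigl(\mu,\mu_{T(t_j)}\bigr)\lesssim\sum_{i\ge j}\eps_i^{1/p}\,2^{-i\tau/d}\lesssim\eps_j^{1/p}\,2^{-j\tau/d}.
\]
Accordingly, let $e_j:=C\eps_j^{1/p}2^{-j\tau/d}$. Let $j$ be so large that $\eps_j\le1/e$. Every cube with $c_Q>t_j$ satisfies $M_Q\gtrsim2^{-j\tau}$. Parts (ii) and (iii) of Lemma~\ref{lem:weights}, now with $\eta=2^{-j\tau}/\eps_j\le1$, give
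\[
  1+\#T(t_j)\lesssim\eps_j2^{j\tau}+n(t_j)\ln(1/\eps_j)\lesssim\eps_j\,2^{j\tau}\ln(1/\eps_j).
\]
Therefore $e_j(1+\#T(t_j))^{1/d}\lesssim\eps_j^{1/\tau}(\ln(1/\eps_j))^{1/d}$, and \eqref{eq:goal} follows from Lemma~\ref{lem:Psi}(i) and (iv).

\medskip
\emph{Step 3 (Reindexing).} For large $k$, let $j(k)$ be the least $j$ with $e_j\le2^{-k}$, and put $T_k:=T(t_{j(k)})$. Then $j(k)\to\infty$ and $e_{j(k)}\asymp2^{-k}$, so each value of $j$ occurs for a bounded number of $k$. By \eqref{eq:goal}, the tail of the series in the statement is $\lesssim\sum_j\eps_j<\infty$. For the finitely many remaining $k$, use any of the later trees.
\end{proof}

\subsection{From trees to coverings}\label{sub:coverings}

It remains to discretize the masses of the leaves, at a bounded cost per leaf. Rounding them one by one is delicate, since the effect on $W_p$ depends on where the measure has gaps. A volume argument avoids this difficulty.

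\begin{lemma}\label{lem:volume}
Let $0<r\le R$. Let $P$ be an $r$-separated set of probability measures, of $W_p$-diameter at most $R$, that lies in an affine space of dimension at most $n$. Then $\#P\le(2R/r)^{pn}$.
\end{lemma}

\begin{proof}
We may assume that $P$ is finite and has at least two points. Its convex hull $\mathcal K$ has some dimension $m\le n$. By convexity of $W_p^p$, it has diameter at most $R$. Let $t:=(r/(2R))^p$. For $\nu\in P$, convexity also shows that the set $(1-t)\nu+t\mathcal K\subseteq\mathcal K$ lies within distance $t^{1/p}R=r/2$ of $\nu$. These sets are therefore disjoint. Comparing $m$-dimensional volumes gives $t^m\,\#P\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
\emph{Step 1 (Fixed trees).} We first work on $\Omega$. For each $\mu$, fix trees $T_k(\mu)$ as in Proposition~\ref{prop:trees}. Let $D:=\max\{3,\diam\Omega\}$. We claim that, for any trees $T_1,\dots,T_k$, the set
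\[
  \mathcal A(T_1,\dots,T_k):=\{\mu:T_i(\mu)=T_i\text{ for }1\le i\le k\}
\]
can be covered by at most $\exp\bigl(C_1\sum_{i\le k}\#T_i\bigr)$ sets of diameter at most $D2^{-k}$, where $C_1:=pb\ln(8D+8)$.

For $k=0$, one set suffices. For the induction step, let $E\subseteq\mathcal A(T_1,\dots,T_k)$ have diameter at most $D2^{-k+1}$. The set $\{\mu_{T_k}:\mu\in E\}$ has diameter at most $(2D+2)2^{-k}$, and it lies in an affine space of dimension at most $b\,\#T_k$. By Lemma~\ref{lem:volume}, a maximal $2^{-k-1}$-separated subset of it has at most $\exp(C_1\#T_k)$ points. The balls of radius $\frac32\cdot2^{-k}$ around these points cover $E$. This proves the claim.

\medskip
\emph{Step 2 (Counting trees).} Traverse a tree $T$ and its leaves depth first, in a fixed order, and write $1$ for each member of $T$ and $0$ for each leaf. This is a prefix-free code, and the word for $T$ has length at most $b(1+\#T)$. For fixed $k$, there are thus at most $2^{bL+1}$ sequences $(T_1,\dots,T_k)$ with $\sum_{i\le k}(1+\#T_i)\le L$. Together with Step~1, this shows that
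\[
  K_k(\mu):=C_2\sum_{i=1}^k\bigl(1+\#T_i(\mu)\bigr)\ge k
\]
satisfies (i) for a sufficiently large constant $C_2\ge1$. Property (ii) follows from Proposition~\ref{prop:trees} and Lemma~\ref{lem:Psi}(iii). This settles case (B).

\medskip
\emph{Step 3 (Transfer to $X$).} In case (A), after rescaling, there are a compact set $E\subseteq[0,1)^d$ and a Lipschitz surjection $f:E\to X$. The push-forward $f_\#:\W_p(E)\to\W_p(X)$ is Lipschitz. Its image is compact and contains all finitely supported measures, so $f_\#$ is surjective. For each $\mu\in\W_p(X)$, choose one preimage $\tilde\mu$ and set $K_k(\mu):=K_k(\tilde\mu)$. Both properties persist if $D$ is multiplied by a Lipschitz constant of $f$.
\end{proof}

\section{Proof of the integral test and application to uniform measures}\label{sec:proofs}

In this section and in Appendix~\ref{app:packing}, $K_k$ and $D$ are as in Theorem~\ref{thm:encoding}, and $r_k:=D2^{-k}$.

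\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:existence}, and (iv)$\Rightarrow$(iii) is trivial.

\medskip
(ii)$\Rightarrow$(iii). A non-empty set $E$ lies in a ball of radius $\diam E$, and $\m$ has no atoms. So $\m^*(E)\le h(\diam E)$ whenever $\diam E<r_0$. By subadditivity, $\HH^h(\W_p(X))\ge1$.

\medskip
(iii)$\Rightarrow$(i). Suppose that $I(h)=\infty$. By Lemma~\ref{lem:Psi}(ii), $\sum_k\Psi\bigl(2^{-k}H(r_k)^{1/d}\bigr)=\infty$. Comparing with Theorem~\ref{thm:encoding}(ii), we see that every $\mu$ belongs to infinitely many of the sets
\[
  A_k:=\{\mu:K_k(\mu)\le H(r_k)/2\}.
\]
If $A_k$ is non-empty, then $H(r_k)\ge2k$. By Theorem~\ref{thm:encoding}(i), it has a cover by sets $E_i$ of diameter at most $r_k$ with
\[
  \sum_ih(\diam E_i)\le e^{H(r_k)/2}\,h(r_k)=e^{-H(r_k)/2}\le e^{-k}.
\]
Since $\W_p(X)=\bigcup_{k\ge m}A_k$ for every $m$, it follows that $\HH^h(\W_p(X))=0$.

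\medskip
(i)$\Rightarrow$(iv). Let $\mathcal U$ be non-empty and open. By Lemma~\ref{lem:Psi}(ii), $I(h^2)<\infty$. Theorem~\ref{thm:existence} provides a probability measure $\m$ with $\m(\mathcal U)=1$ and $\m^*(E)\le h(\diam E)^2$ for all sets $E$ of small diameter. If $\HH^h(A)<\infty$, then
\[
  \m^*(A)\le h(\delta)\,\bigl(\HH^h(A)+1\bigr)\qquad\text{for all small }\delta>0,
\]
and so $\m^*(A)=0$. Countably many such sets cannot cover $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
(i) Let $E_k:=\{\mu:\m(B(\mu,r_k))<e^{-2K_k(\mu)}\}$. For an integer $L\ge k$, the set $E_k\cap\{L\le K_k<L+1\}$ is a union of at most $e^{L+1}$ sets of diameter at most $r_k$. Each of them lies in a ball of mass at most $e^{-2L}$. Hence $\m^*(E_k)\le\sum_{L\ge k}e^{1-L}\lesssim e^{-k}$. By the Borel--Cantelli lemma, almost every $\mu$ satisfies $|\ln\m(B(\mu,r_k))|\le2K_k(\mu)$ for all large $k$. Both claims now follow from Theorem~\ref{thm:encoding}(ii), Lemma~\ref{lem:Psi}(ii) and monotonicity in $r$.

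(ii) If $h_\m(r)\to0$ as $r\downarrow0$, then $h_\m$ is a gauge, and $I(h_\m)<\infty$ by Theorem~\ref{thm:main}. The gauge $r\mapsto h_\m(r/A)^A$ then has finite integral too, and Theorem~\ref{thm:main}(ii) provides $\m'$. If $h_\m$ is bounded away from zero, apply Theorem~\ref{thm:main}(ii) to $h(r)=r$ instead.

(iii) Suppose that such an $A$ exists. Then every ball of radius $Ar$ has mass at least $h_\m(r)^A$. So $2Ar$-separated sets have at most $h_\m(r)^{-A}$ points. In particular, $h_\m(r)<1$ for small $r$. Moreover, at most $h_\m(r)^{-A}$ balls of radius $2Ar$ cover $\W_p(X)$. Every Borel probability measure $\m'$ thus satisfies $h_{\m'}(2Ar)\ge h_\m(r)^A>h_\m(r)^{2A}$. This contradicts (ii), applied with $2A$.
\end{proof}

\appendix

\section{Postponed proofs from the introduction}\label{app:postponed}

\subsection{Proof of Proposition~\ref{prop:unbounded}}\label{app:unbounded}

\begin{proof}
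\emph{Step 1 (Sending a little mass far away).} Let $\mu\in\W_p(X)$ and $r>0$. Fix $o\in X$ and points $x_n$ with $R_n:=\varrho(o,x_n)\to\infty$. For large $n$, put $s_n:=(r/(2R_n))^p$ and $\nu_n:=(1-s_n)\mu+s_n\delta_{x_n}$. Then
\[
  W_p(\mu,\nu_n)\le s_n^{1/p}\,W_p(\mu,\delta_{x_n})\to r/2 .
\]
The function $\varphi_R:=(\varrho(o,\cdot)-R)_+$ is $1$-Lipschitz. For any $\nu\in\W_p(X)$, Minkowski's inequality therefore gives
\[
  W_p(\nu,\nu_n)\ge\|\varphi_R\|_{L^p(\nu_n)}-\|\varphi_R\|_{L^p(\nu)}\ge s_n^{1/p}(R_n-R)-\|\varphi_R\|_{L^p(\nu)} .
\]
Letting $n\to\infty$ and then $R\to\infty$ shows that $\liminf_nW_p(\nu,\nu_n)\ge r/2$. Thus, given finitely many measures, some point of $B(\mu,3r/4)$ has distance greater than $r/4$ from all of them.

\medskip
\emph{Step 2 (Nested balls).} Suppose that $\W_p(X)=\bigcup_{j\in\N}A_j$ with $\HH^h(A_j)<\infty$. Cover $A_j$ by sets of diameter at most $8^{-j}$ for which the sum of the values $h(\diam E)$ is finite. Together, these sets form a cover $(E_i)_{i\in\N}$ of $\W_p(X)$ with $\diam E_i\le1/8$ and $\diam E_i\to0$. Choose integers $k(i)\ge0$ with $k(i)\to\infty$ and $\diam E_i\le8^{-k(i)-1}$.

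Start with any $\mu_0$. Given $\mu_k$, pick a point in each of the finitely many non-empty $E_i$ with $k(i)=k$. Step~1 with $r=8^{-k}$ provides $\mu_{k+1}$ such that $B(\mu_{k+1},8^{-k-1})$ lies in $B(\mu_k,8^{-k})$ and misses all these $E_i$. By completeness, the balls have a common point. It lies in no $E_i$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:packing}}\label{app:packing}

\begin{proof}
Suppose first that $\liminf_{r\downarrow0}r^dH(r)>0$. By Theorem~\ref{thm:encoding}(ii), $2^{-kd}K_k(\mu)\to0$ for every $\mu$. So $\W_p(X)$ is the union of the sets
\[
  A_j:=\{\mu:K_k(\mu)\le H(2r_k)/2\text{ for all }k\ge j\},\qquad j\in\N .
\]
Consider disjoint balls centered in a non-empty $A_j$, and let $k\ge j$. The centers of the balls with radius in $[r_k,2r_k)$ are $r_k$-separated, so there are at most $e^{H(2r_k)/2}$ of them. They contribute at most $e^{-H(2r_k)/2}\le e^{-k}$ to the packing sum. Hence $\mathcal P_0^h(A_j)=0$ for all $j$.

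Now suppose that the limit inferior is zero. Choose a strictly decreasing sequence $s_j\to0$ with $h(s_1)<1$ and $s_jH(s_j)^{1/d}\le2^{-j}$. Define a gauge $g$ by $g(r):=h(s_j)^2$ for $2s_{j+1}<r\le2s_j$, and $g(r):=1$ for $r>2s_1$. Since $\Psi(v)\le v^2$,
\[
  I(g)\le\sum_j\bigl(2H(s_j)\bigr)^{2/d}\int_0^{2s_j}r\,dr\lesssim\sum_j4^{-j}<\infty .
\]
Theorem~\ref{thm:main} gives a probability measure with $\m(B(\mu,2s_j))\le h(s_j)^2$ for all $\mu$ and all large $j$. Let $\m^*(A)>0$. A maximal $2s_j$-separated subset of $A$ has at least $\m^*(A)/h(s_j)^2$ points, and the balls of radius $s_j$ around them are disjoint. Their packing sum is at least $\m^*(A)/h(s_j)\to\infty$, so $\mathcal P_0^h(A)=\infty$. It follows that every set of finite $\mathcal P^h$-measure is $\m$-null. Hence $\W_p(X)$ is not $\sigma$-finite.
\end{proof}

\section{A standard technical lemma}\label{app:technical}

\begin{lemma}\label{lem:Psi}
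The function $\Psi$ has the following properties.
\begin{enumerate}[label=(\roman*)]
  \item It is non-decreasing, $\Psi(v)\le v^2$, and $\Psi(2v)\lesssim\Psi(v)$. In particular, $\Psi(u+v)\lesssim\Psi(u)+\Psi(v)$. Moreover, $\Psi(tv)\le t^2\Psi(v)$ for $t,v\in[0,1]$.
  \item For every non-increasing $H:(0,\infty)\to[0,\infty)$ and every $D>0$,
  \[
    \int_0^1\Psi\bigl(rH(r)^{1/d}\bigr)\frac{dr}r<\infty\quad\Longleftrightarrow\quad\sum_{k\ge1}\Psi\bigl(2^{-k}H(D2^{-k})^{1/d}\bigr)<\infty .
  \]
  In particular, for $A,A'>0$, finiteness of $I(h)$ is unchanged if $h$ is replaced by $r\mapsto h(Ar)^{A'}$.
  \item If $n_k\ge0$ and $\sum_k\Psi(2^{-k}n_k^{1/d})<\infty$, then $\sum_k\Psi\bigl(2^{-k}(n_1+\dots+n_k)^{1/d}\bigr)<\infty$.
  \item If $\tau\ge2$, then $\Psi\bigl(q^{1/\tau}(\ln(1/q))^{1/d}\bigr)\asymp q$ for small $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from the definition, because $(\ln(e/v))^{-\tau/d}$ is increasing and at most $1$ on $(0,1]$, and $\ln(e/v)\le2\ln(e/(2v))$ for $v\le1/2$.

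(ii) Write $v_k:=2^{-k}H(D2^{-k})^{1/d}$. For $D2^{-k-1}\le r\le D2^{-k}$, we have $\frac D2v_k\le rH(r)^{1/d}\le2Dv_{k+1}$. Each of these intervals has measure $\ln2$ with respect to $dr/r$. Now use (i).

(iii) The numbers $v_i:=2^{-i}n_i^{1/d}$ tend to zero. After multiplying all $n_i$ by a constant, we may assume that $v_i\le1$. We have
\[
  2^{-k}(n_1+\dots+n_k)^{1/d}=\Bigl(\sum_{i\le k}2^{-(k-i)d}v_i^d\Bigr)^{1/d}\lesssim\max_{i\le k}2^{-(k-i)/2}v_i .
\]
By (i), the value of $\Psi$ at the left-hand side is $\lesssim\sum_{i\le k}2^{-(k-i)}\Psi(v_i)$. This is summable in $k$.

(iv) For $v=q^{1/\tau}(\ln(1/q))^{1/d}$, the quotient $\ln(e/v)/\ln(1/q)$ tends to $1/\tau$ as $q\downarrow0$.
\end{proof}

\end{document}
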